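\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{Axion-like particles in light-by-light scattering at the CLIC:
optimal bounds for any diphoton branching ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The resonant production of an axion-like particle (ALP) in the
scattering of Compton backscattered photons at the CLIC is examined,
including its interference with the Standard Model amplitude. A
closed formula is derived for the highest significance that a
weighting of events in diphoton mass and scattering angle can give.
The resulting 95\% C.L. bound on the photon coupling $f^{-1}$ of a
narrow ALP has the form $f^2 > f_0^2 + \Br(a\to\gamma\gamma) f_1^2$.
For a collision energy of 3 TeV, suitably polarized beams and 4000
fb$^{-1}$, we find $f_1^{-1} = (0.7-1.7)\times 10^{-4}$ TeV$^{-1}$ in
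the mass region 0.5 TeV -- 2.4 TeV. This improves the best earlier
CLIC projections by factors of about 170, 185, 2 and 4 at masses of
0.5, 0.85, 1.4 and 2.4 TeV. The term $f_0^2$ comes from interference
with the absorptive part of the $W$ loop. It gives $f^{-1} \lesssim
(2-7)\times 10^{-3}$ TeV$^{-1}$ however small the diphoton branching
ratio is, provided that the ALP width is below 1\% of its mass. This
bound also covers invisibly decaying ALPs.
\end{abstract}

\section{Introduction}

The Peccei-Quinn solution of the strong CP problem predicts a light
pseudoscalar, the axion, whose mass is tied to its couplings
\cite{axion}. Many extensions of the Standard Model (SM) contain
similar states for which no such relation holds. These axion-like
particles (ALPs) may be as heavy as a few TeV, and then only
colliders can produce them. A recent review is \cite{review}.

The ALP-photon coupling $f^{-1}$ is probed directly in light-by-light
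scattering \cite{Baldenegro}. At the LHC, searches with tagged
protons reach $f^{-1}$ of a few times $10^{-2}$ TeV$^{-1}$
\cite{LHC}. A 10 TeV muon collider is expected to reach gauge boson
couplings of order $10^{-3}$ TeV$^{-1}$ for an ALP mass $m_a = 1$ TeV
\cite{Han} (see also \cite{Bao}). Exclusion curves for larger muon
colliders and for the FCC-hh are given in \cite{IK_other}. Resonance
searches in the diphoton channel lose their power as the branching
ratio $\Br = \Br(a\to\gamma\gamma)$ decreases. For this reason
invisibly decaying ALPs are usually sought in mono-photon events
\cite{Ahmed}.

The Compact Linear Collider (CLIC) can be operated as a photon
collider by means of Compton backscattering (CB) of laser light
\cite{Ginzburg}. \.{I}nan and Kisselev calculated the ALP exclusion
regions in this mode, first for unpolarized \cite{IK1} and then for
polarized beams \cite{IK2}. At a collision energy of 3 TeV they
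obtained bounds of $(2-3)\times 10^{-4}$ TeV$^{-1}$ for $m_a = 1-2.4$
TeV, and of $(2-3)\times 10^{-2}$ TeV$^{-1}$ below 1 TeV. To our
knowledge these remain the best projections for this machine. Both
papers count all events with photon transverse momentum $p_t > 500$
GeV in a single bin. Such a cut removes the resonance if $m_a < 1$
TeV. For a heavier ALP it admits much background from other diphoton
masses.

The tools needed to go further are known. A mass window was applied
to a 750 GeV resonance at a photon collider in \cite{Ito}, with the
interference neglected. That resonance and its line shape were also
studied in \cite{Djouadi}. For the Higgs boson, it was shown that an
absorptive phase produces an interference term in the resonant rate
which does not depend on the total width \cite{Higgs}. Weighting
events by the signal-to-background ratio is the method of optimal
observables \cite{optimal}.

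In the present paper we use these ideas to solve the optimization
problem for $\gamma\gamma\to\gamma\gamma$ analytically. We obtain
stronger bounds than those of \cite{IK1,IK2} with the same beam
spectra and luminosities, and we show that little room is left for
improvement at a given detector resolution and acceptance. We also
find that the resonant bound stays finite as $\Br\to 0$, at a value
that does not depend on the overall size of the SM amplitude. We are
not aware of an earlier bound of this kind on a heavy ALP.

The next section contains the derivation and the exclusion regions.
All our numbers follow from the formulas shown and elementary
quadrature. No event simulation is used.

\section{Light-by-light resonant production of ALP}

We work with the Lagrangian used in \cite{IK1},
\begin{equation}\label{L}
\mathcal{L}_a = \frac12 (\partial_\mu a)^2 - \frac12 m_a^2 a^2 +
\frac{a}{f}\, F_{\mu\nu}\tilde F^{\mu\nu} \;.
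\end{equation}
Other decay modes enter through the total width $\Gamma_a$,
\begin{equation}\label{width}
\gamma_a \equiv \frac{\Gamma_a}{m_a} = \frac{m_a^2}{4\pi f^2\,\Br}\;.
\end{equation}
Let $s = m_{\gamma\gamma}^2$, $t$ and $u$ be the Mandelstam variables
of the subprocess, and let $c = |\cos\theta|$ in its center-of-mass
frame. For initial photons with $|J_z| = 0$ or 2,
\begin{equation}\label{dsigma}
\frac{d\hat\sigma_{0,2}}{dc} = \frac{\Sigma_{0,2}}{32\pi s}\;,\quad
\Sigma_0 = \sum_{\lambda_3,\lambda_4}|M_{++\lambda_3\lambda_4}|^2\;,
\quad
\Sigma_2 = \sum_{\lambda_3,\lambda_4}|M_{+-\lambda_3\lambda_4}|^2\;.
\end{equation}
The range $0\leq c\leq 1$ accounts for the identity of the final
photons.

The ALP pole appears only for $J_z = 0$ \cite{Baldenegro},
\begin{equation}\label{Ma}
M^{(a)}_{++++} = -M^{(a)}_{++--} = M_a = -\frac{4}{f^2}\,
\frac{s^2}{s - m_a^2 + i m_a\Gamma_a}\;.
\end{equation}
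We put $v = \ln(m_{\gamma\gamma}/m_a)$ and denote by $\delta$ the
relative mass resolution of the detector. The calculation is done to
leading order in $\delta$ and $\gamma_a$, for an arbitrary ratio
$\gamma_a/\delta$. Smooth factors are therefore taken at $v = 0$. The
$t$- and $u$-channel ALP exchanges have no pole in $v$ and are of
higher order in this expansion. Then
\begin{equation}\label{MaP}
M_a = \frac{2\pi m_a^2}{f^2}\,\big[\,iP(v) - \tilde P(v)\big]\;,
\end{equation}
where
\begin{equation}\label{P}
P(v) = \frac1\pi\,\frac{\gamma_a/2}{v^2+\gamma_a^2/4}\;,\qquad
\tilde P(v) = \frac1\pi\,\frac{v}{v^2+\gamma_a^2/4}\;.
\end{equation}
Since $P^2+\tilde P^2 = 2P/(\pi\gamma_a)$, eq.~\eqref{width} gives
$|M_a|^2 = 32\pi^2 (m_a/f)^2\,\Br\,P$.

The SM amplitudes interfere with $M_a$ through the combination
\begin{equation}\label{rhobeta}
M^{\mathrm{SM}}_{++++} - M^{\mathrm{SM}}_{++--} \equiv
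16\pi\alpha^2\,[\rho(c) + i\beta(c)]\;,
\end{equation}
where $\alpha = 1/137.04$. Adding $2|M_a|^2$ to the interference
term, we find that the ALP changes $\Sigma_0$ by
\begin{equation}\label{dSigma}
\Delta\Sigma_0 = \frac{64\pi^2 m_a^2}{f^2}\,\Big[(\Br +
\alpha^2\beta)\,P(v) - \alpha^2\rho\,\tilde P(v)\Big]\;.
\end{equation}
The area of the peak is thus proportional to $\Br+\alpha^2\beta$, and
it does not vanish with $\Br$.

The function $\beta$ describes the rescattering $\gamma\gamma\to
W^+W^-\to\gamma\gamma$. As in \cite{IK1,IK2}, we use the high-energy
form of the one-loop amplitudes \cite{Jikia,Gounaris}. With $\lambda
= \ln(s/m_W^2)$ and $c_\pm = (1\pm c)/2$, it gives
\begin{equation}\label{beta}
\beta = \frac{\lambda+\ln c_-}{c_-} + \frac{\lambda+\ln c_+}{c_+}\;.
\end{equation}
This is positive for $|t|,|u| > m_W^2$, so the interference is
constructive. The squared SM amplitudes are
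\begin{equation}\label{SigmaSM}
\Sigma_0 \simeq (16\pi\alpha^2)^2(\beta^2+\rho_0^2)\;,\qquad
\Sigma_2 \simeq (c_+^4+c_-^4)\,\Sigma_0\;,
\end{equation}
where
\begin{equation}\label{rho0}
\rho_0 = \frac{\lambda\,(c_+\ln c_+ + c_-\ln c_-) + \ln c_+\ln c_-}
{\pi c_+c_-}\;,
\end{equation}
and $\rho\simeq\rho_0-0.45$. These relations and their accuracy are
obtained in Appendix~A.

\subsection{Compton backscattered photons}

Let $x$ be the fraction of the electron energy carried by a CB
photon. Let $p$ be the product of the laser helicity and the degree
of longitudinal polarization of the electrons. Both beams are
prepared in the same way. The photon spectrum is $C_0(x)/g$, and the
mean photon helicity is $C_2/C_0$ up to a sign common to both beams,
where \cite{Ginzburg}
\begin{align}\label{spectra}
C_0 &= w + \frac1w - 1 + q^2 - p\,q\Big(w-\frac1w\Big)\;,\nonumber\\
C_2 &= p\,(w-1)\Big(1+\frac{q^2}{w}\Big) - q\Big(w+\frac1w\Big)\;.
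\end{align}
Here $w = 1/(1-x)$ and $q = 2(w-1)/\zeta-1$. For the usual laser
parameter $\zeta = 4.8$ one has $x\leq x_{\max} = 0.8276$ and $g =
1.834+0.148\,p$.

We select events with
\begin{equation}\label{cuts}
c < c_0 = 0.8\;,\qquad |Y| < 1.4\;,
\end{equation}
where $Y$ is the diphoton rapidity. Both photons then have
pseudorapidity $|\eta| < 2.5$. Let $L$ be the integrated luminosity,
$\sqrt{s_{ee}}$ the collider energy, and $z =
m_{\gamma\gamma}/\sqrt{s_{ee}}$. The photon luminosities per unit $v$
with $|J_z| = 0$ and 2 are $L\Lambda_0$ and $L\Lambda_2$, where
\begin{equation}\label{Lambda}
\Lambda_{0,2} = \frac{z^2}{g^2}\,\big(J[C_0]\pm J[C_2]\big)\;,\qquad
J[C] = \int dY\, C(ze^Y)\,C(ze^{-Y})\;.
\end{equation}
These integrals are evaluated in closed form in Appendix~B.

We introduce the notation
\begin{equation}\label{D}
R = \frac{\Lambda_2}{\Lambda_0}\;,\qquad D(c) =
\frac{\Sigma_0+R\,\Sigma_2}{(16\pi\alpha^2)^2} \simeq
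(\beta^2+\rho_0^2)\big[1+R\,(c_+^4+c_-^4)\big]\;.
\end{equation}
The detector is described by an event efficiency $\varepsilon$ and a
Gaussian smearing of $v$ with standard deviation $\delta$. The
smearing turns $P$ and $\tilde P$ into functions $V$ and $\tilde V$.
By eqs.~\eqref{dsigma} and \eqref{dSigma}, the densities of
background and signal events in the $(v,c)$ plane are
\begin{align}\label{densities}
n_B &= \varepsilon L\Lambda_0\,\frac{8\pi\alpha^4}{m_a^2}\,D(c)\;,
\nonumber\\
n_S &= \varepsilon L\Lambda_0\,\frac{2\pi}{f^2}\,\Big[(\Br +
\alpha^2\beta)\,V(v) - \alpha^2\rho\,\tilde V(v)\Big]\;.
\end{align}

\subsection{Optimal weighting of events}

Assign a weight $\omega(v,c)$ to each event and sum the weights. Any
counting experiment is a special case, with $\omega = 0$ or 1. The
ALP shifts the mean of the sum by $\int\omega\,n_S$, and the SM
variance of the sum is $\int\omega^2 n_B$. By the Cauchy-Schwarz
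inequality, the squared significance obeys
\begin{equation}\label{CS}
\chi^2[\omega] = \frac{\big(\int\omega\,n_S\big)^2}{\int\omega^2n_B}
\leq \int dv\,dc\;\frac{n_S^2}{n_B} \equiv \chi^2_{\max}\;,
\end{equation}
with equality for $\omega\propto n_S/n_B$.

The integral over $v$ can be done exactly. The Fourier transform of
$V$ is $\exp(-\gamma_a|k|/2-\delta^2k^2/2)$, and that of $\tilde V$
differs from it by the factor $-i\,\mathrm{sgn}\,k$. Parseval's
theorem gives
\begin{equation}\label{Parseval}
\int V^2dv = \int\tilde V^2dv = \frac1\pi\int_0^\infty
e^{-\gamma_ak-\delta^2k^2}dk = \frac{h}{2\sqrt\pi\,\delta}\;,
\end{equation}
where
\begin{equation}\label{h}
h = \exp\Big(\frac{\gamma_a^2}{4\delta^2}\Big)\,
\mathrm{erfc}\Big(\frac{\gamma_a}{2\delta}\Big)\;.
\end{equation}
The factor $h$ decreases from 1 at $\gamma_a = 0$ to 0.616 at
$\gamma_a = \delta$. The cross term vanishes because $V$ is even and
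$\tilde V$ is odd. We arrive at our main formula,
\begin{equation}\label{master}
\chi^2_{\max} = \frac{\sqrt\pi\,\varepsilon L\Lambda_0\,m_a^2\,h}
{4\,\delta\,f^4}\int_0^{c_0}dc\;
\frac{(\Br/\alpha^2+\beta)^2+\rho^2}{D}\;.
\end{equation}
Its derivation uses only the definitions of $\rho$, $\beta$ and $D$,
not their high-energy form.

Since $\beta>0$, the integral in \eqref{master} is never smaller than
its value at $\Br = 0$. That value is invariant under a common
rescaling of the SM amplitudes. The reason is that the interference
signal and the fluctuation of the background are both linear in the
SM amplitude, as in homodyne detection in optics. For pure $J_z = 0$
beams the integrand at $\Br = 0$ equals unity, apart from the small
helicity-flip amplitudes, and
\begin{equation}\label{floor}
\chi^2_{\max}\big|_{\Br\to0,\;R=0} \simeq
\frac{\sqrt\pi\,\varepsilon L\Lambda_0\,m_a^2\,c_0\,h}
{4\,\delta\,f^4}\;.
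\end{equation}
Neither $\alpha$ nor $m_W$ appears here.

For the numerical bounds we take the even weight
\begin{equation}\label{weight}
\omega = \frac{(\Br+\alpha^2\beta)\,V(v)}{D(c)}\;,
\end{equation}
which does not rely on the long tails of $\tilde V$. Its $\chi^2$ is
given by \eqref{master} without the term $\rho^2$. With $y =
\Br/\alpha^2$, the angular integral becomes
\begin{equation}\label{In}
I(y) = I_0+2I_1y+I_2y^2\;,\qquad I_n =
\int_0^{c_0}dc\;\frac{\beta^{2-n}}{D}\;.
\end{equation}

This polynomial is nearly a perfect square. On the one hand,
$I_1\leq\sqrt{I_0I_2}$. On the other hand, let $\beta_-$ and
$\beta_+$ be the smallest and largest values of $\beta$. Integrating
$(\beta-\beta_-)(\beta_+-\beta)/D\geq0$, we get
\begin{equation}
(\beta_-+\beta_+)\,I_1 \geq I_0+\beta_-\beta_+I_2 \geq
2\sqrt{\beta_-\beta_+I_0I_2}\;.
\end{equation}
For 0.5 TeV $\leq m_a\leq 2.4$ TeV, eq.~\eqref{beta} gives
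$\beta_+/\beta_-<2.15$, and hence $I_1>0.93\sqrt{I_0I_2}$. It follows
that
\begin{equation}\label{square}
0.965 < \frac{I(y)}{\big(\sqrt{I_0}+y\sqrt{I_2}\,\big)^2}\leq1\;.
\end{equation}
We define the expected 95\% C.L. limit by $\chi^2 = 1.96^2 = 3.84$.
To within 1\% in $f$, the region that remains allowed is then
\begin{equation}\label{bound}
f^2 > \sqrt h\,\big(f_0^2+\Br\,f_1^2\big)\;,
\end{equation}
where
\begin{equation}\label{f01}
f_0^4 = \mathcal{N}I_0\;,\qquad f_1^4 =
\frac{\mathcal{N}I_2}{\alpha^4}\;,\qquad \mathcal{N} =
\frac{\sqrt\pi\,\varepsilon L\Lambda_0\,m_a^2}{4\times3.84\,\delta}\;.
\end{equation}
In particular, for every branching ratio,
\begin{equation}\label{anyBr}
f^{-1} < 1.13\,f_0^{-1}\qquad\mbox{if}\quad\Gamma_a\leq\delta\,m_a\;.
\end{equation}

Let us see how much could still be gained. Restoring the term
$\rho^2$ raises $\chi^2$ by less than 7\%, because
$\rho^2/\beta^2<0.07$ in our region. The azimuthal angle carries no
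information for these beams. If the rapidity is used, then
\eqref{master} holds in each rapidity bin with its own $R\geq0$. For
unpolarized beams $R = 1$ in every bin, and nothing is gained. For
polarized beams, setting $R = 0$ in all bins shows that the gain in
$\chi^2$ is at most a factor $1+0.66R$. The polarized runs below have
$R<0.43$. Since $\chi^2\propto f^{-4}$, no weighting of the events
\eqref{cuts} by their photon momenta can improve \eqref{bound} by
more than 10\% in $f$, for the given beams, $\varepsilon$ and
$\delta$.

\subsection{Exclusion regions}

We take $\sqrt{s_{ee}} = 3$ TeV and the luminosities of
\cite{IK1,IK2}, namely $L = 5000$ fb$^{-1}$ for $p = 0$ and $L =
4000$ fb$^{-1}$ for $|p| = 0.8$. The sign of $p$ is set by the laser
helicity. The choice $p>0$ gives a broad $J_z = 0$ spectrum, and
$p<0$ gives a peak near the endpoint \cite{Ginzburg,Gunion}. These
are two alternative runs. We quote the first for $m_a\leq2$ TeV and
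the second for larger masses.

A CLIC calorimeter study found a photon energy resolution of
$19.1\%/\sqrt{E/\mathrm{GeV}}\oplus1.0\%$ \cite{Grefe}. For two
photons of energy $m_a/2$ this corresponds to $\delta = 1.1\%$ at
$m_a = 0.5$ TeV and to $0.8\%$ at 2.4 TeV. We adopt $\delta = 1\%$
and assume $\varepsilon = 0.8$, so that
\begin{equation}\label{Nnum}
\mathcal{N} = 3.59\times10^6\,\Big(\frac{L\Lambda_0}
{\mathrm{fb}^{-1}}\Big)\Big(\frac{m_a}{\mathrm{TeV}}\Big)^2\
\mathrm{TeV}^4\;.
\end{equation}
The other inputs and the resulting bounds are listed in
Table~\ref{tab:main}. A worked example is given in Appendix~B. For
$\Br\geq10^{-3}$ the width at the limit is small enough that $h$
changes the bound on $f$ by at most 3\%. For $\Br = 1$ the bound is
simply $f^{-1}<f_1^{-1}$. The interference term dominates below $\Br
= f_0^2/f_1^2 = (0.7-1.5)\times10^{-3}$.

\begin{table}[htb]
\begin{center}
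\small
\begin{tabular}{l|cccccccc}
\hline
$m_a$, TeV & 0.5 & 0.85 & 1.1 & 1.4 & 1.7 & 2.0 & 2.2 & 2.4\\
\hline
\multicolumn{9}{c}{Unpolarized beams, $L=5000$ fb$^{-1}$ ($R=1$,
$I_0=0.60$)}\\
\hline
$\Lambda_0$ & 0.083 & 0.211 & 0.278 & 0.340 & 0.381 & 0.404 & 0.406 & 0.283\\
$10^3I_2$ & 3.52 & 1.80 & 1.39 & 1.12 & 0.961 & 0.850 & 0.794 & 0.748\\
$10^4f_1^{-1}$ & 2.16 & 1.55 & 1.36 & 1.21 & 1.11 & 1.04 & 1.00 & 1.07\\
$10^3f_0^{-1}$ & 8.2 & 5.0 & 4.1 & 3.4 & 3.0 & 2.7 & 2.6 & 2.7\\
\hline
\multicolumn{9}{c}{Polarized beams, $L=4000$ fb$^{-1}$}\\
\hline
$p$ & 0.8 & 0.8 & 0.8 & 0.8 & 0.8 & 0.8 & $-0.8$ & $-0.8$\\
$\Lambda_0$ & 0.196 & 0.442 & 0.581 & 0.681 & 0.659 & 0.463 & 0.968 & 1.500\\
$R$ & 0.021 & 0.082 & 0.108 & 0.154 & 0.237 & 0.424 & 0.272 & 0.038\\
$I_0$ & 0.76 & 0.75 & 0.75 & 0.74 & 0.72 & 0.69 & 0.71 & 0.76\\
$10^3I_2$ & 4.37 & 2.18 & 1.67 & 1.34 & 1.12 & 0.952 & 0.918 & 0.912\\
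$10^4f_1^{-1}$ & 1.74 & 1.30 & 1.14 & 1.03 & 0.98 & 1.03 & 0.82 & 0.71\\
$10^3f_0^{-1}$ & 6.6 & 4.1 & 3.4 & 2.9 & 2.7 & 2.7 & 2.1 & 1.8\\
\hline
\end{tabular}
\caption{The constants of the 95\% C.L. bound \eqref{bound} at
$\sqrt{s_{ee}}=3$ TeV, with the inputs needed to reproduce them.
The couplings $f_0^{-1}$ and $f_1^{-1}$ are in TeV$^{-1}$.}
\label{tab:main}
\end{center}
\end{table}

Table~\ref{tab:comp} compares these bounds with the earlier ones, at
the masses in our range for which \cite{IK2} quotes numerical values.
At $\Br = 1$ most of the gain comes from resolving the mass peak and,
below 1 TeV, from keeping the resonance inside the selection. At 0.5
and 0.85 TeV even the bound \eqref{anyBr}, valid for any branching
ratio, is four to five times stronger than the earlier bound for
$\Br = 1$.

\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{c|cc|cc|c}
\hline
 & \multicolumn{2}{c|}{Refs.~\cite{IK1,IK2}} &
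\multicolumn{2}{c|}{This paper} & Ratio of\\
$m_a$, TeV & unpolarized & polarized & unpolarized & polarized &
best bounds\\
\hline
0.5 & 300 & 300 & 2.16 & 1.74 & 170\\
0.85 & 265 & 240 & 1.55 & 1.30 & 185\\
1.4 & 3.35 & 2.05 & 1.21 & 1.03 & 2.0\\
2.4 & 3.05 & 7.35 & 1.07 & 0.71 & 4.3\\
\hline
\end{tabular}
\caption{Upper bounds on $f^{-1}$ for $\Br=1$, in units of $10^{-4}$
TeV$^{-1}$.}
\label{tab:comp}
\end{center}
\end{table}

To check that the gain is not a matter of normalization, we apply
eq.~\eqref{densities} to the single bin $p_t>500$ GeV with
$\varepsilon = 1$. A coarse quadrature gives about $1.2\times10^4$
background events for $p = 0$ and $1.1\times10^4$ for $p = 0.8$. In
the units of Table~\ref{tab:comp}, the limits at 1.4 and 2.4 TeV are
then 2.7 and 2.6 for $p = 0$, and 2.1 and 7.5 for $p = 0.8$. The
first pair agrees with the earlier unpolarized values to 20\%. The
second agrees to a few per cent with the polarized run of \cite{IK2},
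which is labelled there by $\lambda_e = -0.8$.

For an invisibly decaying ALP with $m_a = 0.1-1$ TeV, mono-photon
searches at muon colliders are projected to reach $g_{a\gamma\gamma}
= 4/f\simeq0.04$ TeV$^{-1}$ at 3 TeV and $0.014$ TeV$^{-1}$ at 10 TeV
\cite{Ahmed}. Our polarized values of $4/f_0$ are 0.026, 0.014 and
0.007 TeV$^{-1}$ at $m_a = 0.5$, 1.1 and 2.4 TeV. They are stronger
than the 3 TeV projection. They are weaker than the 10 TeV projection
at 0.5 TeV and comparable to it near 1 TeV.

The same inputs apply to the second CLIC stage, with $\sqrt{s_{ee}} =
1.5$ TeV and $L = 2500$ fb$^{-1}$, if $\Lambda_0$ is read off at
$2m_a$. For unpolarized beams and $m_a = 0.85$ (1.1) TeV we get
$f_1^{-1} = 1.6\,(1.5)\times10^{-4}$ TeV$^{-1}$ and $f_0^{-1} =
5.1\,(4.4)\times10^{-3}$ TeV$^{-1}$.

\subsection{Accuracy of the bounds}

\emph{Poisson statistics.} The likelihood-based exclusion
significance is \cite{Cowan}
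\begin{equation}\label{SS}
SS^2 = 2\int dv\,dc\;n_B\,[\,r-\ln(1+r)\,]\;,\qquad r = n_S/n_B\;.
\end{equation}
The function $2[r-\ln(1+r)]$ is at least $r^2/(1+2r/3)$ for $r\geq0$,
and at least $r^2$ for $-1<r<0$. Hence
$SS^2\geq\chi^2_{\max}/(1+2r_{\max}/3)$. At the limits of
Table~\ref{tab:main}, eq.~\eqref{densities} gives $r_{\max}\leq0.33$.
Using $SS$ instead of $\chi$ thus weakens the bounds on $f^{-1}$ by
at most 6\%.

\emph{Background normalization.} Like \cite{IK1,IK2}, we have treated
the background as known. Away from the endpoint this assumption costs
little to drop. For a narrow ALP, replace $V$ in \eqref{weight} by
$V-1/\Delta$ in a window $|v|<\Delta/2$. This weight is even and has
zero mean, so it is blind to any background linear in $v$. By
\eqref{CS} and \eqref{Parseval}, $\chi^2$ is multiplied by
$1-2\sqrt\pi\,\delta/\Delta$. For $\Delta = 0.2$ the bounds weaken by
5\%.

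\emph{Beams and detector.} The spectra \eqref{spectra} are idealized,
and reducible backgrounds are neglected, again as in \cite{IK1,IK2}.
If extra background multiplies $n_B$ by $1+b$, the bounds on $f^{-1}$
scale as $[(1+b)\,\delta/(\varepsilon L\Lambda_0)]^{1/4}$. A factor
of two in any of these quantities changes them by 19\%. The variation
of the luminosity across the peak matters most at $m_a = 2.4$ TeV.
There $\delta^2|d^2\Lambda_0/dv^2|/\Lambda_0$ is below 0.1, and we
estimate the effect on $f$ at a few per cent.

\emph{SM amplitudes.} The high-energy formulas exceed the exact
one-loop amplitudes by about 20\% at 0.4 TeV and by less than 10\%
near 1 TeV \cite{Gounaris}. If all SM amplitudes are multiplied by a
factor $\kappa$, then $f_1^{-1}$ is multiplied by $\sqrt\kappa$ and
$f_0^{-1}$ is unchanged. This approximation therefore errs on the
conservative side. Higher-order electroweak corrections are not
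included.

\emph{Form of the vertex.} For the scalar coupling
$aF_{\mu\nu}F^{\mu\nu}/f$ the relative sign in \eqref{Ma} and
\eqref{rhobeta} is reversed. Only $\rho$ changes, so
Table~\ref{tab:main} still applies. If the ALP decays into charged
particles, their loops may give the photon vertex a phase $\varphi$,
which is absent from \eqref{L}. Then $M_a$ is multiplied by
$e^{2i\varphi}$, and the numerator in \eqref{master} becomes
$|\rho+i\beta+iye^{2i\varphi}|^2$. This is unimportant for
$\Br\gg10^{-3}$. At smaller $\Br$ a complete cancellation is still
impossible, because $\beta$ depends on the angle. Minimizing over the
complex number $ye^{2i\varphi}$ shows that the integral is at least
$I_0-I_1^2/I_2$. For unpolarized beams and $m_a = 1.4$ TeV this
equals 0.016. A narrow ALP of this mass would therefore be excluded
for $f^{-1}>9\times10^{-3}$ TeV$^{-1}$, whatever its phase and
branching ratio.

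\section{Conclusions}

We have derived the optimal significance \eqref{master} of an ALP
resonance in $\gamma\gamma\to\gamma\gamma$, taking into account the
beam polarization, the mass resolution, the ALP width and the
interference with the SM loops. It leads to the exclusion bound
\eqref{bound}, which covers all diphoton branching ratios with two
constants at each mass.

For $\Br = 1$ the 3 TeV CLIC with polarized beams can exclude
couplings down to $(0.7-1.7)\times10^{-4}$ TeV$^{-1}$ in the mass
region 0.5 TeV -- 2.4 TeV. At the masses where numbers can be
compared, this improves on \cite{IK1,IK2} by more than two orders of
magnitude below 1 TeV and by factors of 2 to 4 above it. For the
assumed beams, cuts and resolution, no other weighting of the events
can gain more than 10\%.

Interference with the $W$ loop keeps the peak visible even when the
ALP almost never decays into photons. Couplings above about
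$(2-7)\times10^{-3}$ TeV$^{-1}$ can be excluded for any branching
ratio, as long as $\Gamma_a\leq0.01\,m_a$.

These are leading-order projections with a parametrized detector. We
have not revised the bounds of \cite{IK1,IK2} for $m_a<0.5$ TeV, for
masses beyond the kinematic endpoint, or for Weizs\"acker-Williams
photons.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A}

This appendix derives eqs.~\eqref{beta}--\eqref{rho0}. Put $l_s =
\ln[(-s-i0)/m_W^2]$, and similarly for $l_t$ and $l_u$, and let $d =
l_u-l_t$. Define
\begin{align}
G &= 1+\frac{u-t}{s}\,d+\frac{t^2+u^2}{2s^2}\,(d^2+\pi^2)\;,
\nonumber\\
T &= \frac{l_sl_t}{st}+\frac{l_sl_u}{su}+\frac{l_tl_u}{tu}\;.
\end{align}
Using $t^2+u^2 = s^2-2tu$, eqs.~(5) and (7) of \cite{Gounaris} for
the $W$ loop and for a fermion of charge $e_f$ can be written as
\begin{equation}
M^W_{++++} = \alpha^2\big[12G+10(d^2+\pi^2)+16s^2T\big]\;,\qquad
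M^f_{++++} = -8\alpha^2e_f^4\,G\;.
\end{equation}
The sum of $e_f^4$ over all SM fermions and colors is $44/9$. (The
top quark is treated as light; its whole contribution is a few per
cent of the amplitude.) Thus
\begin{equation}\label{split}
M^{\mathrm{SM}}_{++++} = \alpha^2\big[16s^2T+E(s,t,u)\big]\;,\qquad
E = 10(d^2+\pi^2)-\frac{244}{9}\,G\;.
\end{equation}
The helicity-flip amplitudes are $M^{\mathrm{SM}}_{++--} =
M^{\mathrm{SM}}_{+++-} = (244/9)\,\alpha^2$. Since $T$ is symmetric
in $s$, $t$ and $u$, crossing gives
\begin{align}\label{crossed}
M^{\mathrm{SM}}_{+-+-} &= \alpha^2\big[16u^2T+E(u,t,s)\big]\;,
\nonumber\\
M^{\mathrm{SM}}_{+--+} &= \alpha^2\big[16t^2T+E(t,s,u)\big]\;.
\end{align}

In the physical region $t = -c_-s$, $u = -c_+s$, $l_s =
\lambda-i\pi$, $l_t = \lambda+\ln c_-$ and $l_u = \lambda+\ln c_+$.
The terms in $\lambda^2$ cancel because $s+t+u = 0$, and we are left
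with
\begin{equation}
s^2T = \pi\,(\rho_0+i\beta)\;,
\end{equation}
where $\beta$ and $\rho_0$ are given by \eqref{beta} and
\eqref{rho0}. The remainders $E$ do not depend on the energy. Their
values are
\begin{center}
\small
\begin{tabular}{c|ccccc}
\hline
$c$ & 0 & 0.2 & 0.4 & 0.6 & 0.8\\
\hline
$E(s,t,u)$ & 4.7 & 4.7 & 4.7 & 4.7 & 4.1\\
$E(u,t,s)$ & $1.5-3.9i$ & $2.6-4.8i$ & $4.3-5.7i$ & $7.2-6.1i$ & $12.6-4.2i$\\
$E(t,s,u)$ & $1.5-3.9i$ & $0.8-3.0i$ & $0.4-2.1i$ & $0.2-1.3i$ & $-0.6i$\\
\hline
\end{tabular}
\end{center}
Both $E(s,t,u)$ and $M^{\mathrm{SM}}_{++--}$ are real. They leave
$\beta$ unchanged and give $\rho-\rho_0 =
(E-244/9)/(16\pi)\simeq-0.45$.

For $\sqrt s\geq0.5$ TeV one has $|16s^2T|>600$. Dropping the
remainders and the flip amplitudes leads to \eqref{SigmaSM}. With the
values above, the error in $D$ is below 1\% for $0\leq R\leq1$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

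\section*{Appendix B}

For $\zeta = 4.8$ each function in \eqref{spectra} has the form $C =
a_2w^2+a_1w+a_0+a_{-1}/w$, with the coefficients
$(a_2,a_1,a_0,a_{-1})$ equal to
\begin{align}
C_0:&\quad \tfrac{1}{144}\,(25,-26,145,144) +
\tfrac{p}{12}\,(-5,17,5,-17)\;,\nonumber\\
C_2:&\quad \tfrac{1}{12}\,(-5,17,-5,17) +
\tfrac{p}{144}\,(25,-51,315,-289)\;.
\end{align}
Therefore
\begin{equation}
J[C] = \sum_{i,j}a_ia_jN_{i,j}\;,\qquad N_{i,j} = N_{j,i} =
\int_{x_-}^{x_+}\frac{dx_1}{x_1}\,w_1^i\,w_2^j\;,
\end{equation}
where $w_{1,2} = 1/(1-x_{1,2})$, $x_1x_2 = z^2$, $x_+ =
\min(x_{\max},ze^{1.4})$ and $x_- = z^2/x_+$. With $w_\pm =
1/(1-x_\pm)$, direct integration gives
\begin{align}
N_{0,0} &= \ln(x_+/x_-)\;, & N_{-1,0} &= N_{0,0}-(x_+-x_-)\;,
\nonumber\\
N_{1,0} &= N_{0,0}+\ln(w_+/w_-)\;, & N_{2,0} &= N_{1,0}+w_+-w_-\;.
\end{align}
The identity $(1-z^2)\,w_1w_2 = w_1+w_2-1$ implies
\begin{equation}
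(1-z^2)\,N_{i+1,j+1} = N_{i+1,j}+N_{i,j+1}-N_{i,j}\;,
\end{equation}
and this determines all the remaining integrals.

The angular integrals $I_n$ are evaluated by Simpson's rule on the
points $c = 0$, 0.2, 0.4, 0.6 and 0.8, with $m_W = 80.4$ GeV. For
$m_a = 1.4$ TeV and $p = 0$, halving the step changes $I_2$ by less
than 0.1\%.

As an example, take $m_a = 1.4$ TeV and $p = 0.8$. Then $J[C_0] =
6.881$ and $J[C_2] = 5.044$, so that $\Lambda_0 = 0.681$ and $R =
0.154$. With $\lambda = 5.714$, the values at the five points are
\begin{align}
\beta &= 20.1,\ 20.7,\ 22.7,\ 27.4,\ 40.4\;,\nonumber\\
D &= 431,\ 458,\ 557,\ 824,\ 1829\;.
\end{align}
They give $I_0 = 0.74$ and $I_2 = 1.34\times10^{-3}$. From
\eqref{Nnum}, $\mathcal{N} = 1.92\times10^{10}$ TeV$^4$, and hence
\begin{equation}
f_0 = 345\ \mathrm{TeV}\;,\qquad f_1 = 9.75\times10^3\ \mathrm{TeV}\;.
\end{equation}
At $f = f_1$ and $\Br = 1$ the peak contains about 45 events, while
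about 700 SM events lie within $|v|<2\delta$.

\end{document}
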